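\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\amcat}{\operatorname{cat}_{\mathrm{Am}}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\connsum}{\mathbin{\#}}

\begin{document}

\title{Amenable category, trees, and surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Capovilla, L\"oh, and
  Moraschini on fundamental groups of manifolds of small amenable
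  category. As corollaries, we obtain stronger forms of their
  existence theorems on degree-one maps and on topological complexity.
\end{abstract}

\maketitle

\section{Introduction}

Invariants of Lusternik--Schnirelmann type count how many simple open
sets it takes to cover a space. For the amenable category~$\amcat$ of
G\'omez-Larra\~naga, Gonz\'alez-Acu\~na, and Heil~\cite{GGH}, a set is
simple if its loops generate amenable subgroups of the ambient
fundamental group (Definition~\ref{def:amcat}). Interest in such
covers goes back to Gromov's vanishing theorem in bounded
cohomology~\cite{Gromov}.

This article concerns the smallest values of~$\amcat$. Our tools are
the Mayer--Vietoris sequence, actions on trees, and surgery on circles.

\subsection{Small values of amenable category}

We give a new proof of the following result of Capovilla, L\"oh, and
Moraschini.

\begin{introthm}[{\cite[Theorem~3]{CLM}}; Section~\ref{sec:small}]\label{thm:main}
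  Every finitely presented group~$\Gamma$ has the following properties.
  \begin{enumerate}
  \item In each dimension~$n \geq 4$, it is the fundamental group of an
    oriented closed connected manifold~$M$ with~$\amcat M \leq 3$.
  \item Provided that $\Gamma$ is not amenable, these conditions are
    equivalent:
    \begin{enumerate}
    \item $\Gamma$ is the fundamental group of a graph of groups with
      amenable vertex groups (and hence amenable edge groups).
    \item All connected CW-complexes with fundamental group~$\Gamma$
      have amenable category~$2$.
    \item Some oriented closed connected manifold with fundamental
      group~$\Gamma$ has amenable category~$2$.
    \end{enumerate}
  \end{enumerate}
\end{introthm}

The original proof passes through auxiliary spaces, and each passage
calls for a theorem. For~(1), a presentation complex is made
simplicial, embedded, and thickened to a regular neighbourhood, and
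the dimension bound for the LS-category is pulled back to the boundary.
For (c)~$\Rightarrow$~(a), the manifold is replaced by a CW-complex
using work of Kirby and Siebenmann, and the nerve of a lifted cover is
controlled by a Leray spectral sequence; a variant with groupoids and
homotopy colimits is also sketched. For (a)~$\Rightarrow$~(b), one
needs that a homotopy colimit of classifying spaces is a model
of~$B\Gamma$~\cite[Sections~4 and~5]{CLM}. This last implication is
also a case of a later combination theorem of Capovilla, Li, and
L\"oh~\cite[Corollary~1.5]{CLL}, which rests on an equivariant
description of category~\cite[Lemma~7.6]{CLM} and on L\"uck's blow-up
construction.

We use none of these results, and work on the given space instead:
\begin{itemize}
\item The usual manifold with fundamental group~$\Gamma$ is already
  glued from three open sets with simply connected components: one for
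  the base point, one for the generators, and one for the relators.
\item For a cover by two open sets, the degree-zero map in the
  Mayer--Vietoris sequence of the universal covering is the boundary
  operator of a graph. Exactness says that this graph is a tree.
\item The universal covering of a CW-complex maps equivariantly to
  every $\Gamma$-tree. Removing from the tree either the vertices or
  the midpoints of the edges gives the two open sets.
\end{itemize}
Like the original proof, ours uses general position and the
Bass--Serre correspondence between graphs of groups and actions on
trees.

The individual techniques are not new; our contribution is that they
suffice. The surgery construction is classical, and Dranishnikov, Katz,
and Rudyak~\cite{DKR} use it for the analogous problem for the
LS-category. Graphs of components and the recognition of trees by
exact sequences are standard in Bass--Serre theory~\cite{SW,DD}, and
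the strategy of letting $\Gamma$ act on the lifted cover is that of
Capovilla, L\"oh, and Moraschini. Equivariant maps to trees are
familiar from $3$-manifold topology~\cite{CS}, and the cover that we
pull back is the one-dimensional case of the cover by open stars
in~\cite[Lemma~7.6]{CLM}.

\subsection{Monotonicity under degree-one maps}

For oriented closed connected manifolds of equal dimension,
$M \geq_1 N$ means that some map~$M \to N$ has degree~$\pm 1$. The
monotonicity problem~\cite[Question~1]{CLM} asks whether this forces
$\amcat M \geq \amcat N$. Recent work gives cohomological
criteria~\cite{EM} and treats geometric $4$-manifolds~\cite{CCN}.
Theorem~\ref{thm:main} yields the following target manifolds.

\begin{introcor}[Section~\ref{sec:degree}]\label{cor:mono}
  Let $\Gamma$ be a torsion-free hyperbolic group of cohomological
  dimension~$\cd \Gamma \geq 2$. In each dimension~$n \geq 4$, it is the
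  fundamental group of an oriented closed connected manifold~$N$ such
  that $\amcat M \geq \amcat N$ whenever $M \geq_1 N$.
\end{introcor}

For fundamental groups of oriented closed hyperbolic manifolds of
dimension~$k \in \{2,3\}$ and $n \geq 2k$, this is
\cite[Theorem~4]{CLM}. The proof there uses bounded cohomology and, for
$k=3$, the virtual fibring theorem.

\subsection{Comparison with topological complexity}

A second problem~\cite[Question~2]{CLM} is to find spaces whose
topological complexity~$\TC$ bounds the amenable category of their
square.

\begin{introcor}[Section~\ref{sec:tc}]\label{cor:tc}
  In each dimension~$n \geq 6$, every finitely presented group is the
  fundamental group of an oriented closed connected manifold~$M$ with
  $\amcat(M \times M) \leq \TC(M)$.
\end{introcor}

For fundamental groups of connected sums of graph manifolds, this is
\cite[Theorem~6]{CLM}.

\subsection*{Organisation of this article}

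Section~\ref{sec:prelim} fixes the terminology.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:small}. The two
corollaries play no role in that proof; they are derived in
Sections~\ref{sec:degree} and~\ref{sec:tc}.

\section{Covers and group actions}\label{sec:prelim}

We express both amenable sets and graphs of groups in terms of
stabilisers.

\subsection{Amenable sets}

Throughout, $X$ is a connected CW-complex or a connected topological
manifold, $p \colon \widetilde X \to X$ is its universal covering, and
$\Gamma \cong \pi_1(X)$ is the deck transformation group.
For~$U \subset X$ we put $\widetilde U := p^{-1}(U)$. Components are
always path components.

\begin{defi}\label{def:amcat}
  A subset~$U \subset X$ is \emph{amenable} if
  $\pi_1(U,x) \to \pi_1(X,x)$ has amenable image for all~$x \in U$.
  The \emph{amenable category}~$\amcat X$ is the least number of
  amenable open sets that cover~$X$.
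\end{defi}

The sets need not be connected. Note that $\amcat X = 1$ if and only if
$\Gamma$ is amenable. The next lemma is standard covering theory;
compare~\cite[Lemma~4.11]{LS}.

\begin{lemma}\label{lem:stab}
  A subset~$U \subset X$ is amenable if and only if every component
  of~$\widetilde U$ has amenable stabiliser in~$\Gamma$.
\end{lemma}
\begin{proof}
  Let $y$ lie in the component~$C$ of~$\widetilde U$. Identify
  $\pi_1(X,p(y))$ with~$\Gamma$ by lifting loops to paths starting
  at~$y$. An element~$\gamma \in \Gamma$ stabilises~$C$ if and only if
  some path in~$\widetilde U$ joins $y$ to~$\gamma y$, that is, if and
  only if $\gamma$ is represented by a loop in~$U$. So the stabiliser
  of~$C$ is the image of~$\pi_1(U,p(y))$.
\end{proof}

\subsection{Actions on trees}

A \emph{$\Gamma$-tree} is a non-empty tree on which $\Gamma$ acts by
graph automorphisms without inverting an edge. Graphs of groups are
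connected and may be infinite.

\begin{thm}[Bass--Serre {\cite[Section~I.5, Theorems~12 and~13]{Serre}}]\label{thm:BS}
  If $\Gamma$ is the fundamental group of a graph of groups, then there
  is a $\Gamma$-tree whose vertex stabilisers are the conjugates of the
  vertex groups. Conversely, every $\Gamma$-tree exhibits~$\Gamma$ as
  the fundamental group of a graph of groups whose vertex and edge
  groups are stabilisers of vertices and edges, respectively.
\end{thm}

\section{Covers by two or three amenable sets}\label{sec:small}

We prove the three observations from the introduction and then
combine them.

\subsection{From presentations to manifolds}

\begin{prop}\label{prop:three}
  Let $\Gamma = \langle x_1, \dots, x_g \mid r_1, \dots, r_k \rangle$
  and $n \geq 4$. Then $\Gamma$ is the fundamental group of an oriented
  closed connected smooth $n$-manifold that is a union of three open
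  sets with simply connected components.
\end{prop}
\begin{proof}
  Let $V_0$ be the sphere~$S^n$ with $2g$~punctures. Join the punctures
  in pairs by $g$~disjoint open tubes~$\R \times S^{n-1}$, respecting
  orientations, and let $V_1$ be the union of the tubes. The
  result~$N = V_0 \cup V_1$ is the connected sum of $g$~copies
  of~$S^1 \times S^{n-1}$, so $\pi_1(N)$ is free on~$x_1, \dots, x_g$.

  Represent the conjugacy classes of~$r_1, \dots, r_k$ by disjoint
  smoothly embedded circles, with union~$L \subset N$. Since $N$ is
  orientable, they have disjoint tubular
  neighbourhoods~$S^1 \times \R^{n-1}$. Now perform
  surgery~\cite[Definition~3.11]{Milnor}: delete~$L$ and, for each
  circle, glue in a copy of~$\R^2 \times S^{n-2}$ by
  \[
  S^1 \times (\R^{n-1} \setminus \{0\})
  \cong (\R^2 \setminus \{0\}) \times S^{n-2},
  \qquad (u, tv) \mapsto (tu, v),
  \]
  where $|u| = |v| = 1$ and $t > 0$. Writing $V_2$ for the disjoint union
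  of these copies, we obtain a closed connected smooth manifold with an
  open cover
  \[
  M = (V_0 \setminus L) \cup (V_1 \setminus L) \cup V_2 .
  \]
  It is orientable because each gluing region is connected.

  As $L$ has codimension at least~$3$, paths and $2$-discs in general
  position miss it. Hence deleting~$L$ from a connected open subset
  of~$N$ preserves connectedness and the fundamental group. The
  components of~$V_0$, $V_1$, and~$V_2$ are simply connected, so the
  same holds for the three sets covering~$M$. Likewise,
  $\pi_1(N \setminus L) \cong \pi_1(N)$. The fundamental group of the
  $i$-th gluing region is generated by a loop parallel to the $i$-th
  circle. By van Kampen's theorem, the $i$-th gluing therefore imposes
  exactly the relation~$r_i$, and $\pi_1(M) \cong \Gamma$.
\end{proof}

\subsection{From covers to trees}

\begin{prop}\label{prop:tree}
  If $X$ is a union of two amenable open sets~$U_0$ and~$U_1$, then there
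  is a $\Gamma$-tree with amenable vertex stabilisers.
\end{prop}
\begin{proof}
  Let $T$ be the graph with vertex
  set~$\pi_0(\widetilde U_0) \sqcup \pi_0(\widetilde U_1)$ and edge
  set~$\pi_0(\widetilde U_0 \cap \widetilde U_1)$, where each edge joins
  the two components that contain it. In the integral Mayer--Vietoris
  sequence
  \[
  H_1(\widetilde X) \to H_0(\widetilde U_0 \cap \widetilde U_1)
  \xrightarrow{\ \partial\ } H_0(\widetilde U_0) \oplus H_0(\widetilde U_1)
  \to H_0(\widetilde X) \to 0,
  \]
  the map~$\partial$ sends each edge to the difference of its endpoints.
  It is thus the cellular boundary operator of~$T$. From
  $H_1(\widetilde X) = 0$ and $H_0(\widetilde X) \cong \Z$ we get
  $H_1(T) = 0$ and $H_0(T) \cong \Z$, so $T$ is a tree. The
  group~$\Gamma$ acts on~$T$ and preserves the two types of vertices, so
  it inverts no edge. The vertex stabilisers are amenable by
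  Lemma~\ref{lem:stab}.
\end{proof}

\subsection{From trees to covers}

\begin{prop}\label{prop:cover}
  If $X$ is a CW-complex and there is a $\Gamma$-tree~$T$ with amenable
  vertex stabilisers, then $\amcat X \leq 2$.
\end{prop}
\begin{proof}
  We build a $\Gamma$-map~$f \colon \widetilde X \to T$ by induction over
  the skeleta. Extend it over one cell in each orbit, which is possible
  because $T$ is contractible. Then extend it equivariantly, which is
  possible because $\Gamma$ permutes the cells freely.

  Let $T_0 \subset T$ be the complement of the midpoints of the edges,
  and let $T_1 \subset T$ be the complement of the vertices. These open
  sets cover~$T$ and are $\Gamma$-invariant. Hence the open
  sets~$U_i := p(f^{-1}(T_i))$ cover~$X$ and satisfy
  $\widetilde U_i = f^{-1}(T_i)$.

  A component~$C$ of~$\widetilde U_i$ is mapped into a component~$D$
  of~$T_i$, and the stabiliser of~$C$ preserves~$D$. But $D$ either
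  contains exactly one vertex or is an open edge. In both cases the
  stabiliser of~$C$ fixes a vertex, and so it is amenable. By
  Lemma~\ref{lem:stab}, $U_0$ and~$U_1$ are amenable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Ad~1.} Take the manifold of Proposition~\ref{prop:three}.

\emph{Ad~2.} Since $\Gamma$ is not amenable, the value~$\amcat = 1$ does
not occur. By Theorem~\ref{thm:BS}, condition~(a) says that there is a
$\Gamma$-tree with amenable vertex stabilisers. So
(a)~$\Rightarrow$~(b) is Proposition~\ref{prop:cover}, and
(c)~$\Rightarrow$~(a) is Proposition~\ref{prop:tree}. For
(b)~$\Rightarrow$~(c), apply~(b) to the manifold of
Proposition~\ref{prop:three}, which is smooth and hence admits a
CW-structure. \qed

\begin{rem}
  Propositions~\ref{prop:tree} and~\ref{prop:cover} do not require
  $\Gamma$ to be finitely presented. They use only that the amenable
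  subgroups of~$\Gamma$ form a non-empty family closed under conjugation
  and under passing to subgroups. The same proof therefore gives
  Theorem~\ref{thm:main} for every such family, as well as the more
  general statements \cite[Proposition~5.3 and Corollary~5.4]{CLM}.
\end{rem}

\section{Degree-one maps and hyperbolic groups}\label{sec:degree}

In this section, $\Gamma$ is a torsion-free hyperbolic group. We use the
following standard facts~\cite{GH}: $\Gamma$ is finitely presented, every
non-trivial amenable subgroup of~$\Gamma$ lies in a unique maximal cyclic
subgroup, and the latter is its own normaliser.

\begin{lemma}\label{lem:free}
  Let $\Lambda$ be a group admitting a $\Lambda$-tree~$T$ with amenable
  vertex stabilisers. Then every
  homomorphism~$\varphi \colon \Lambda \to \Gamma$ factors through a free
  group.
\end{lemma}
\begin{proof}
  Write $\Lambda_v$ and~$\Lambda_e$ for the stabilisers. Each
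  $\varphi(\Lambda_v)$ is amenable, hence cyclic. If it is non-trivial,
  let $C_v$ be the maximal cyclic subgroup containing it. By uniqueness,
  $C_{\lambda v} = \varphi(\lambda) C_v \varphi(\lambda)^{-1}$, and
  $C_v = C_w$ whenever $v$ and~$w$ are joined by an edge~$e$
  with~$\varphi(\Lambda_e) \neq 1$.

  Collapse all such edges. This gives a $\Lambda$-tree~$T'$ whose edge
  stabilisers lie in~$\ker \varphi$. A vertex of~$T'$ is either a single
  vertex of~$T$ or a collapsed subtree, on which $C_v$ is a constant
  group~$C$. In the second case, the image of its stabiliser
  normalises~$C$ and so lies in~$C$. Thus all vertex stabilisers of~$T'$
  have cyclic image.

  Apply Theorem~\ref{thm:BS} to~$T'$. Then $\Lambda$ is the free product
  of the vertex groups and a free group~$F$ on the stable letters, modulo
  relations that identify or conjugate the two copies of each edge group.
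  These relations become trivial once each vertex group is replaced by
  its image in~$\Gamma$. So $\varphi$ factors through the free product
  of~$F$ and these images. This is a free group, because each image is
  trivial or infinite cyclic.
\end{proof}

The remaining step adapts the argument by which Dranishnikov and Rudyak
show that freeness of the fundamental group passes to the target of a
degree-one map~\cite[Theorem~5.2]{DR}.

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
  By Theorem~\ref{thm:main}, there is an oriented closed connected
  $n$-manifold~$N$ with $\pi_1(N) \cong \Gamma$ and $\amcat N \leq 3$.
  Let $f \colon M \to N$ have degree~$\pm 1$, and assume for a
  contradiction that $\amcat M \leq 2$. For each $\Z\Gamma$-module~$A$,
  consider the natural commutative square
  \[
  \xymatrix{
    H^2(\Gamma; A) \ar[r] \ar[d] & H^2(\pi_1(M); f^*A) \ar[d] \\
    H^2(N; A) \ar[r]^-{f^*} & H^2(M; f^*A).
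  }
  \]
  The left map is injective, since a model of~$B\Gamma$ arises from~$N$
  by attaching cells of dimension at least~$3$. The lower map is
  injective by Poincar\'e duality, since
  $f_*(f^*\alpha \frown [M]) = \pm\, \alpha \frown [N]$. The upper map is
  zero, since $\pi_1(f)$ factors through a free group
  (Proposition~\ref{prop:tree} and Lemma~\ref{lem:free}). Hence
  $H^2(\Gamma;A) = 0$ for all~$A$, which means that
  $\cd \Gamma \leq 1$~\cite[Lemma~VIII.2.1]{Brown}. This contradiction
  shows that $\amcat M \geq 3 \geq \amcat N$.
\end{proof}

\section{Products and topological complexity}\label{sec:tc}

The topological complexity~$\TC(M)$ is the least number of open sets
covering~$M \times M$ over each of which the endpoint
map~$M^{[0,1]} \to M \times M$ has a continuous section. We use Farber's
lower bound~\cite[Theorem~7]{Farber}: if $k$~classes
in~$H^*(M \times M;\Q)$ vanish on the diagonal and have non-zero product,
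then $\TC(M) \geq k+1$.

\begin{proof}[Proof of Corollary~\ref{cor:tc}]
  Let $N$ be the $n$-manifold that Proposition~\ref{prop:three} provides
  for the given group, and set
  \[ M := N \connsum (S^2 \times S^2 \times S^{n-4}). \]
  The second summand contributes a class~$u \in H^2(M;\Q)$
  with~$u^2 \neq 0$. The class~$u \times 1 - 1 \times u$ vanishes on the
  diagonal, and its fourth power has the non-zero K\"unneth
  component~$6\, u^2 \times u^2$. Therefore $\TC(M) \geq 5$.

  As $n \geq 6$, the collapse map~$M \to N$ is a $\pi_1$-isomorphism.
  Pulling back the cover of~$N$ gives an open cover~$U_0, U_1, U_2$
  of~$M$ such that all loops in each~$U_i$ are null-homotopic in~$M$. We
  now follow the classical proof of the product inequality~\cite{Fox}.
  Put $S_i := U_i \setminus \bigcup_{l<i} U_l$ and fix
  $m \in \{0,\dots,4\}$. If $i + j = i' + j' = m$ and $i < i'$, then
  neither of $S_i \times S_j$ and $S_{i'} \times S_{j'}$ meets the
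  closure of the other, as the open sets $U_i \times M$ and
  $M \times U_{j'}$ show. Since $M \times M$ is metrisable, the
  sets~$S_i \times S_j$ with~$i+j = m$ thus have pairwise disjoint open
  neighbourhoods, which we choose inside the respective
  sets~$U_i \times U_j$. Every loop in the union~$W_m$ of these
  neighbourhoods is null-homotopic in~$M \times M$. The
  sets~$W_0, \dots, W_4$ cover~$M \times M$, and so
  $\amcat(M \times M) \leq 5 \leq \TC(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brown}
K.~S. Brown.
\emph{Cohomology of groups}.
Graduate Texts in Mathematics~87, Springer, 1982.

\bibitem{CCN}
P.~Capovilla, A.~Casali, and C.~Neofytidis.
On the monotonicity of amenable category for geometric $4$-manifolds and
their connected sums.
arXiv:2611.11247, 2026.

\bibitem{CLL}
P.~Capovilla, K.~Li, and C.~L\"oh.
Combination of open covers with $\pi_1$-constraints.
arXiv:2505.04292, 2025.

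\bibitem{CLM}
P.~Capovilla, C.~L\"oh, and M.~Moraschini.
Amenable category and complexity.
\emph{Algebr. Geom. Topol.}, 22:1417--1459, 2022.
Numbering as in arXiv:2012.00612.

\bibitem{CS}
M.~Culler and P.~B. Shalen.
Varieties of group representations and splittings of $3$-manifolds.
\emph{Ann. of Math.~(2)}, 117:109--146, 1983.

\bibitem{DD}
W.~Dicks and M.~J. Dunwoody.
\emph{Groups acting on graphs}.
Cambridge University Press, 1989.

\bibitem{DKR}
A.~N. Dranishnikov, M.~G. Katz, and Y.~B. Rudyak.
Small values of the Lusternik--Schnirelmann category for manifolds.
\emph{Geom. Topol.}, 12:1711--1727, 2008.

\bibitem{DR}
A.~N. Dranishnikov and Y.~B. Rudyak.
On the Berstein--\v{S}varc theorem in dimension~$2$.
\emph{Math. Proc. Cambridge Philos. Soc.}, 146:407--413, 2009.

\bibitem{EM}
A.~Espinosa Baro and S.~Mescher.
On open covers of aspherical spaces satisfying $\pi_1$-constraints and
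bounded Adamson cohomology.
arXiv:2610.07932, 2026.

\bibitem{Farber}
M.~Farber.
Topological complexity of motion planning.
\emph{Discrete Comput. Geom.}, 29:211--221, 2003.

\bibitem{Fox}
R.~H. Fox.
On the Lusternik--Schnirelmann category.
\emph{Ann. of Math.~(2)}, 42:333--370, 1941.

\bibitem{GH}
\'E.~Ghys and P.~de~la Harpe, editors.
\emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}.
Progress in Mathematics~83, Birkh\"auser, 1990.

\bibitem{GGH}
J.~C. G\'omez-Larra\~naga, F.~Gonz\'alez-Acu\~na, and W.~Heil.
Amenable category of three-manifolds.
\emph{Algebr. Geom. Topol.}, 13:905--925, 2013.

\bibitem{Gromov}
M.~Gromov.
Volume and bounded cohomology.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 56:5--99, 1982.

\bibitem{LS}
C.~L\"oh and R.~Sauer.
Bounded cohomology of amenable covers via classifying spaces.
\emph{Enseign. Math.}, 66:151--172, 2020.

\bibitem{Milnor}
J.~Milnor.
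\emph{Lectures on the $h$-cobordism theorem}.
Princeton University Press, 1965.

\bibitem{SW}
P.~Scott and C.~T.~C. Wall.
Topological methods in group theory.
In \emph{Homological group theory}, London Math. Soc. Lecture Note
Ser.~36, pages 137--203. Cambridge University Press, 1979.

\bibitem{Serre}
J.-P. Serre.
\emph{Trees}.
Springer, 1980.

\end{thebibliography}

\end{document}
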